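\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Y}{\mathfrak{Y}}

\begin{document}

\hfill MSC 20D06, 20D20, 20D60, 20E07

\bigskip

\begin{center}
{\bf\large A criterion of pronormality for subgroups of odd index\\ in arbitrary finite groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract} {\it Pronormality of a subgroup $H$ in a group $G$ means that each conjugate $H^g$ is already conjugate to $H$ inside $\langle H,H^g\rangle$. We prove that a subgroup $H$ of odd index in an arbitrary finite group $G$ is pronormal if and only if $U=N_U(H)[H,U]$ for all $H$-invariant subgroups $U$ of $G$. Such a criterion was known for solvable groups and for supplements to abelian normal subgroups. We also reduce the pronormality of a subgroup of odd index in a direct product of simple groups to the factors. For symplectic groups we give an explicit criterion and a polynomial-time test, which answers two questions of Maslova and Revin.}

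\section{Introduction}

All groups considered below are finite.

Recall Ph.~Hall's definition: a subgroup $H$ is {\it pronormal} in $G$ when, for each $g\in G$, some element of $\langle H,H^g\rangle$ conjugates $H$ to $H^g$. Normal, maximal and Sylow subgroups are pronormal.

We say that $H$ has the {\it Frattini property} in $G$ if $Y=N_Y(H)X$ whenever $H\le X\unlhd Y\le G$. Every pronormal subgroup has this property. In 1971, Peng \cite{Peng} proved the converse for solvable $G$. In general the converse fails: Feldman \cite{Feld} found a non-pronormal subgroup of $PSU_3(3)$ all of whose overgroups are self-normalizing.

In 2012, Vdovin and Revin \cite{VR} conjectured that subgroups of odd index in simple groups are always pronormal. Kondrat'ev, Maslova and Revin verified this for most families \cite{KMR1} and then refuted it \cite{KMR2}. They went on to determine the symplectic groups \cite{KMR3,KMR4} and the exceptional groups \cite{E6} for which the conjecture is true. Counterexamples among linear and unitary groups are given in \cite{GMR2,GGMR}.

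These results concern all the subgroups of odd index in a simple group at once. A different problem, the odd index case of the General Problem of \cite{Surv,MR}, is to recognize whether {\it a given subgroup of odd index in a given group} is pronormal. The available criteria restrict the group. The one in \cite{KMR2} treats supplements to an abelian normal subgroup. Those in \cite{GMR} and \cite[Section~10]{Surv} treat extensions in which all the subgroups of odd index of both the kernel and the quotient are pronormal.

Our main result has no restriction on the group.

\begin{theorem}\label{T1} Let $G$ be a group, let $S$ be a Sylow $2$-subgroup of $G$, and let $S\le H\le G$. The following are equivalent{\rm:}

$(1)$ $H$ is pronormal in $G${\rm;}

$(2)$ $U=N_U(H)[H,U]$ for all $H$-invariant subgroups $U$ of $G${\rm;}

$(3)$ $H$ has the Frattini property in $G${\rm;}

$(4)$ for every $g\in N_G(S)$ of odd prime power order, $H^g$ is conjugate to $H$ in $\langle H^{g^i}\mid i\in\mathbb Z\rangle$.
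\end{theorem}

We actually prove a wider statement, Proposition~\ref{Series}, which also contains Peng's theorem. Recall that $H$ is {\it abnormal} in $G$ if $g\in\langle H,H^g\rangle$ for all $g\in G$.

\begin{cor}\label{C1} A subgroup of odd index is abnormal if and only if all its overgroups are self-normalizing.
\end{cor}

Next we consider direct products. Brewster, Mart\'{\i}nez-Pastor and P\'erez-Ramos \cite{BMP} characterized the pronormal subgroups of a product of two groups, one of which is solvable. For simple factors, \cite[Problem~2]{Surv} and \cite[Problem~B]{MR} ask when all the subgroups of odd index in the product are pronormal. Products of symplectic groups were treated in \cite{MR}. An example in \cite[Proposition~1]{GMR} shows that the property can be lost in a product of two groups taken from $J_1$ and the Ree groups ${}^2G_2(q)$. We find the exact obstruction.

\begin{theorem}\label{T2} Let $G=G_1\times\dots\times G_k$, where the $G_i$ are nonabelian simple groups. Let $H$ be a subgroup of odd index in $G$, and let $H_i$ be its projection to $G_i$. Then $H$ is pronormal in $G$ if and only if

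$(1)$ $H_i$ is pronormal in $G_i$ for every $i$, and

$(2)$ $|H_i:H\cap G_i|$ is prime to $7$ whenever $G_i$ is $J_1$ or ${}^2G_2(q)$, $q>3$.
\end{theorem}

\begin{cor}\label{C2} Let $G$ be as in Theorem~{\rm\ref{T2}}, and let $S_i$ be a Sylow $2$-subgroup of $G_i$. All the subgroups of odd index are pronormal in $G$ if and only if this is true in every $G_i$ and there is no pair $i\ne j$ such that $G_i$ is $J_1$ or ${}^2G_2(q)$, $q>3$, and $7$ divides $|N_{G_j}(S_j)|$.
\end{cor}

The orders $|N_{G_j}(S_j):S_j|$ are listed in Lemma~\ref{Kond}. Thus the problem on direct products is reduced completely to its one-factor case, that is, to the classification of simple groups discussed above. We add nothing to that classification here.

Finally, Maslova and Revin \cite[Problems~1 and~2]{MR} asked for a criterion of pronormality of a subgroup of odd index in a direct product of simple symplectic groups in odd characteristic, and for an effective algorithm. They had obtained a recursive reduction to products of groups $\mathbb Z_3\wr Sym_m$. By Theorem~\ref{T2} and \cite{KMR1}, it is enough to consider one group $G=Sp(V)=Sp_{2n}(q)$ with $q\equiv\pm3\pmod 8$.

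Write $V=W_1\perp\dots\perp W_n$, where the $W_i$ are planes. A Sylow $2$-subgroup of $Sp_2(q)$ is $Q_8$, and its normalizer is $SL_2(3)$. If $P$ is a Sylow $2$-subgroup of $Sym_n$, then
\begin{equation}\label{Std}
S=Q_8\wr P\le SL_2(3)\wr Sym_n\le G
\end{equation}
is a Sylow $2$-subgroup of $G$ \cite{CF}. If $S\le H\le G$, then every $H$-submodule $U$ of $V$ is a sum of some of the planes $W_i$ (Lemma~\ref{Symp}). Let $H^U$ be the group induced by $H$ on $U$.

\begin{theorem}\label{T3} In this notation, $H$ is not pronormal in $G$ if and only if $V$ has an irreducible $H$-submodule $U$, of dimension $2k$ say, such that

$(1)$ $H^U$ lies in the standard subgroup $SL_2(3)\wr Sym_k$ of $Sp(U)$, and

$(2)$ every vector of $\mathbb Z_3^k$ normalizing the image of $H^U$ in $\mathbb Z_3\wr Sym_k$ has zero sum of coordinates.
\end{theorem}

The vector $(1,\dots,1)$ shows that $k$ is then divisible by $3$.

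\begin{cor}\label{C3} Let $H$ be a subgroup of odd index in a direct product of simple symplectic groups in odd characteristic. Suppose that $H$ is given by generating tuples of matrices, written in bases in which $H$ contains the image of the subgroup $S$ from~{\rm(\ref{Std})} for each factor with $q\equiv\pm3\pmod 8$. Then the pronormality of $H$ can be decided in deterministic polynomial time.
\end{cor}

The idea behind Theorem~\ref{T1} comes from \cite[Section~4]{E6}. There it is shown, for $E_6(q)$, ${}^2E_6(q)$ and $g\in N_G(S)$, that if $H$ and $H^g$ lie in a proper subgroup, then so do $H$ and $g$. The proof uses the commutator of $g$ with a field automorphism. We put this argument in a form that respects all automorphisms of the simple group (Proposition~\ref{Closed}), and it then applies to any nonabelian chief factor. Our proofs depend on the classification of finite simple groups through the results quoted in Section~2.

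\section{Preliminaries}

We follow the notation of \cite{Atlas,DH}. The symmetric group on $n$ points is $Sym_n$. The subgroup generated by the Sylow $p$-subgroups of $G$ is $O^{p'}(G)$, and $O(G)$ is the largest normal subgroup of odd order. The odd part of an integer $n$ is $n_{2'}$, and $s(n)$ is the number of ones in its binary expansion. We write $PSL^\varepsilon_n(q)$ and $E_6^\varepsilon(q)$, with $\varepsilon=+$ for the untwisted and $\varepsilon=-$ for the twisted groups. A nonabelian simple group is identified with its group of inner automorphisms.

\begin{lem}\label{Basic}{\rm \cite[Chapter~I, Section~6]{DH}} Let $H\le G$ and $A\unlhd G$.

$(1)$ If $H$ is pronormal in $G$, then it has the Frattini property and is pronormal in every intermediate subgroup.

$(2)$ $H$ is pronormal in $G$ if and only if $HA/A$ is pronormal in $G/A$ and $H$ is pronormal in $N_G(HA)$.

$(3)$ If $H\le A$, $H$ is pronormal in $A$, and $G=N_G(H)A$, then $H$ is pronormal in $G$.
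\end{lem}

\begin{lem}\label{Syl}{\rm \cite[Lemma~5]{VR}} Let $S\le H\le G$ with $S$ a Sylow subgroup of $G$. If $H^g$ is conjugate to $H$ in $\langle H,H^g\rangle$ for all $g\in N_G(S)$, then $H$ is pronormal in $G$. In particular, this is so if $H$ is pronormal in some subgroup containing $N_G(S)$.
\end{lem}

\begin{lem}\label{Abel}{\rm \cite[Theorem~1]{KMR2}} Let $G=HA$ with $A$ an abelian normal subgroup. Then $H$ is pronormal in $G$ exactly when $U=N_U(H)[H,U]$ for all $H$-invariant subgroups $U\le A$.
\end{lem}

The next lemma is a variant of \cite[Lemma~15]{GMR}.

\begin{lem}\label{Core} Let $D\unlhd H\le G$. If $D$ is pronormal in $G$ and $H$ is pronormal in $N_G(D)$, then $H$ is pronormal in $G$.
\end{lem}

\begin{proof} Given $g\in G$, choose $x\in\langle D,D^g\rangle$ with $gx\in N_G(D)$. Then $H^{gx}$ is conjugate to $H$ in $\langle H,H^{gx}\rangle$. Both this subgroup and $x$ lie in $\langle H,H^g\rangle$.
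\end{proof}

\begin{lem}\label{Prod} Let $G=G_1\times\dots\times G_k$, let $H$ contain a Sylow $p$-subgroup $S$ of $G$, and let $H_i$ be the projection of $H$ to $G_i$. Put $D=O^{p'}(H)$ and $D_i=O^{p'}(H_i)$. Then $D=D_1\times\dots\times D_k$, and $D$ is pronormal in $G$ if and only if each $D_i$ is pronormal in $G_i$.
\end{lem}

\begin{proof} The group $S$ is the product of the subgroups $S_i=S\cap G_i$. The $H$-conjugates of $S_i$ are its $H_i$-conjugates, and they generate $D_i$. This gives the first claim. The second follows from $\langle D,D^g\rangle=\prod_i\langle D_i,D_i^{g_i}\rangle$ for $g=(g_1,\dots,g_k)$.
\end{proof}

\begin{lem}\label{AbNorm} Let $S$ be a Sylow $p$-subgroup of $G$ with $N_G(S)/S$ abelian, and let $S\le H\le G$.

$(1)$ $H$ is pronormal in $G$ if and only if $D=O^{p'}(H)$ is pronormal in $G$.

$(2)$ If $G$ is a direct product, then $H$ is pronormal in $G$ if and only if each projection of $H$ is pronormal in the corresponding factor.
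\end{lem}

\begin{proof} By the Frattini argument, $N_G(D)/D$ is a section of $N_G(S)/S$. Hence $H\unlhd N_G(D)$. So if $D$ is pronormal, then so is $H$ by Lemma~\ref{Core}.

Conversely, let $H$ be pronormal and $g\in N_G(S)$. Put $C=N_H(S)$ and $E=\langle D,D^g\rangle$. We have $H=DC$ and $C^g=C$. Therefore $C$ normalizes $D$ and $D^g$, and $\langle H,H^g\rangle=CE$. It follows that $H^g=H^x$ for some $x\in E$, and then $D^g=D^x$. By Lemma~\ref{Syl}, $D$ is pronormal.

Statement (2) follows from Lemma~\ref{Prod} and Statement (1), applied to $G$ and to its factors.
\end{proof}

\begin{lem}\label{Three}{\rm \cite{KMR1}} A nonabelian simple group with a non-pronormal subgroup of odd index belongs to one of the following families{\rm:}

$(a)$ $PSp_{2n}(q)$, where $n\ge2$ and $q\equiv\pm3\pmod 8${\rm;}

$(b)$ $PSL_n^\varepsilon(q)$, where $q$ is odd and $n$ is not a power of $2${\rm;}

$(c)$ $E_6^\varepsilon(q)$, where $q$ is odd.
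\end{lem}

\begin{lem}\label{Kond}{\rm \cite{Kond}} Let $T$ be a Sylow $2$-subgroup of a nonabelian simple group $L$, and let $N=N_L(T)$. Then $N=T$, except possibly in the following cases.

$(1)$ $L$ is $J_2$, $J_3$, $Suz$, $HN$, or $PSL_2(q)$ with $q\equiv\pm3\pmod8$, and $|N:T|=3$.

$(2)$ $L$ is $J_1$ or ${}^2G_2(q)$, $q>3$. Here $T\cong 2^3$, and $N/T$ is a Frobenius group of order $21$ acting faithfully on $T$.

$(3)$ $L$ is of Lie type in characteristic $2$, and $N/T$ is isomorphic to a Cartan subgroup.

$(4)$ $L$ is in family $(a)$, and $N/T$ is elementary abelian of order $3^{s(n)}$.

$(5)$ $L$ is in family $(b)$ or $(c)$, and $N=T\times R$ with $R$ abelian of order
$$\frac{(q-\varepsilon1)_{2'}^{\,s(n)-1}}{(q-\varepsilon1,n)_{2'}}\qquad\text{or}\qquad\frac{(q-\varepsilon1)_{2'}}{(q-\varepsilon1,3)},\quad\text{respectively.}$$

\noindent In particular, $N/T$ is abelian outside case $(2)$.
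\end{lem}

\begin{lem}\label{Mas}{\rm \cite[Theorem]{Mas}} Let $L$ be in family $(a)$ or $(b)$, with natural module $V$. A maximal subgroup of odd index in $L$ is one of the following{\rm:}

$(1)$ the centralizer of a field automorphism of odd prime order{\rm;}

$(2)$ the stabilizer of a subspace of $V${\rm;}

$(3)$ the stabilizer of a decomposition of $V$ into a direct sum of subspaces of the same dimension $2^w$, $w\ge0${\rm;}

$(4)$ $M_{10}$ in $PSU_3(5)$, or $2^4.A_5$ in $PSp_4(q)$.

\noindent For unitary and symplectic groups, the subspace in $(2)$ is non-degenerate and the decomposition in $(3)$ is orthogonal.
\end{lem}

Return to the notation of (\ref{Std}). Put $F=SL_2(3)\wr Sym_n$, and let $Q=Q_1\times\dots\times Q_n$ be the base group of $S$. Fix $\omega\in SL_2(3)$ of order $3$. Let $R$ consist of the elements $(\omega^{e_1},\dots,\omega^{e_n})$ of $F$ for which $i\mapsto e_i$ is constant on the orbits of $P$. For a non-degenerate subspace $B$, we regard $Sp(B)$ as the subgroup of $G$ acting trivially on $B^\perp$.

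\begin{lem}\label{Symp} Let $G=Sp_{2n}(q)$, where $q\equiv\pm3\pmod8$.

$(1)$ $N_G(Q)=F$ and $N_G(S)=SR$.

$(2)$ Every $S$-invariant subspace of $V$ is a sum of planes $W_i$.

$(3)$ If $S$ permutes the summands of a decomposition $V=B_1\perp\dots\perp B_l$, then $S\cap Sp(B_j)$ is a Sylow $2$-subgroup of $Sp(B_j)$, and $B_j$ is a sum of planes $W_i$.

$(4)$ If $n\ge2$, then each maximal subgroup $Y$ of $G$ containing $S$ contains $N_G(S)$.
\end{lem}

\begin{proof} The $W_i$ are pairwise non-isomorphic irreducible $Q$-modules. This gives (2). It also shows that $N_G(Q)$ permutes the $W_i$, so $N_G(Q)=F$. The group $R$ normalizes $S$ and has order $3^{s(n)}$, since $P$ has $s(n)$ orbits. Hence $N_G(S)=SR$ by Lemma~\ref{Kond}; for $n=1$ this is clear.

In (3), the group $Sp(B_j)$ is subnormal in the stabilizer of the decomposition, which gives the first claim. By (\ref{Std}) applied to $B_j$, the space $B_j$ is spanned by subspaces $[V,x]$, where $x\in S$ has order $4$ and $\dim[V,x]=2$. Suppose that such an $x$ has a cycle of length $c>1$ on the planes $W_i$. This cycle contributes at least $2c-2$ to $\dim[V,x]$. So $c=2$, $x^2$ is trivial on these two planes, and $x$ is trivial on the others. Then $x^2=1$, a contradiction. Thus $x\in Q$, and $[V,x]$ is one of the $W_i$.

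For (4) we use Lemma~\ref{Mas}. The group $R$ fixes each $W_i$, so by (2) and (3) it lies in $Y$ if $Y$ is the stabilizer of a subspace or of a decomposition. If $Y=Sp_{2n}(q_0)$ and $q$ is an odd power of $q_0$, then $q_0\equiv q\pmod 8$, so $|N_Y(S):S|=3^{s(n)}$. If $n=2$ and $Y=2^{1+4}.A_5$, then $|N_Y(S):S|=3$. In both cases $N_Y(S)=N_G(S)$.
\end{proof}

\begin{lem}\label{Max} Let $L$ be in family $(a)$, $(b)$ or $(c)$, let $T$ be a Sylow $2$-subgroup of $L$, and let $Y$ be a maximal subgroup of $L$ containing $T$ but not $N_L(T)$. Then $Y=C_L(\varphi)$ for some $1\ne\varphi\in\Aut(L)$, and $N_L(T)=T\times R$ with $R$ abelian of odd order.
\end{lem}

\begin{proof} Family $(a)$ is excluded by Lemma~\ref{Symp}(4). So the assertion on $N_L(T)$ follows from Lemma~\ref{Kond}. By Sylow's theorem, $Y$ does not contain the normalizer in $L$ of any of its Sylow $2$-subgroups.

For family $(c)$, \cite[Lemma~11]{E6} states that every maximal subgroup of odd index either contains the normalizer of a Sylow $2$-subgroup or is conjugate to the centralizer of a field automorphism. This settles that case.

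Let $L=PSL^\varepsilon_n(q)$ and $t=s(n)\ge2$. By \cite{CF}, a Sylow $2$-subgroup of $GL^\varepsilon_n(q)$ has the form $\hat S_1\times\dots\times\hat S_t$. It preserves a decomposition $V=V_1\oplus\dots\oplus V_t$ in which the dimensions are distinct powers of $2$, and $\hat S_i$ is an irreducible Sylow $2$-subgroup of $GL^\varepsilon(V_i)$. We may assume that $T$ is the image of $\tilde T=(\hat S_1\times\dots\times\hat S_t)\cap SL^\varepsilon_n(q)$. All the $\hat S_i$ have the same group of determinants and $t\ge2$, so $\tilde T$ induces $\hat S_i$ on $V_i$. Therefore every $\tilde T$-invariant subspace is a sum of some of the $V_i$.

Let $\tilde R$ consist of the elements of $SL_n^\varepsilon(q)$ acting on each $V_i$ as a scalar of odd order. It centralizes $\tilde T$ and has order $(q-\varepsilon1)_{2'}^{\,t-1}$. By Lemma~\ref{Kond}, its image in $L$ is $R$.

Now apply Lemma~\ref{Mas}. In case (2), the subspace is a sum of some $V_i$, so $R\le Y$. In case (3), the sum of a $\tilde T$-orbit of summands is an invariant subspace whose dimension is a power of $2$, so it is a single $V_i$. Then $\tilde R$ is scalar on each summand, and again $R\le Y$. For $PSU_3(5)$ we have $R=1$. Only case (1) remains.
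\end{proof}

\begin{lem}\label{Ree} Let $L$ be $J_1$ or ${}^2G_2(q)$, $q>3$, and let $T\le X\le L$ with $T$ a Sylow $2$-subgroup of $L$. If $7$ divides $|X:O^{2'}(X)|$, then $O^{2'}(X)=T$.
\end{lem}

\begin{proof} By the Frattini argument, $X$ contains the subgroup $B$ of order $56$ of $N_L(T)$, which acts irreducibly on $T$. The maximal subgroups of odd index in $J_1$ are $2^3{:}7{:}3$ and $2\times A_5$ \cite{Atlas}. In ${}^2G_2(q)$, $q>3$, they are $2\times PSL_2(q)$, $(2^2\times D_{(q+1)/2}){:}3$ and the subfield subgroups \cite{Kl}. A subgroup with a normal subgroup of order $2$ or $4$ cannot contain $B$. Also ${}^2G_2(3)\cong PSL_2(8){:}3$, and $B$ is maximal in $PSL_2(8)$. Descending through the subfield subgroups, we see that either $X\le N_L(T)$, or $X$ is one of $J_1$, ${}^2G_2(q_0)$, $PSL_2(8)$. In the latter groups $O^{2'}(X)$ has index $1$ or $3$.
\end{proof}

\section{Supplements of odd index to nonabelian minimal normal subgroups}

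Call a proper subgroup $X$ of a simple group $L$ {\it closed} if no subgroup lying strictly between $X$ and $L$ is invariant under $N_{\Aut(L)}(X)$.

\begin{prop}\label{Closed} Let $L$ be in family $(a)$, $(b)$ or $(c)$, and let $X$ be a closed subgroup containing a Sylow $2$-subgroup $T$ of $L$. Then every $g\in N_L(T)$ normalizes $X\cap X^g$.
\end{prop}

\begin{proof} Put $N=N_L(T)$ and $\Gamma=N_{\Aut(L)}(X)$. We may assume that $N\not\le X$. The Frattini argument gives $\Gamma=XN_\Gamma(T)$, so $\langle X,N\rangle$ is $\Gamma$-invariant. Since $X$ is closed, $\langle X,N\rangle=L$.

Hence a maximal subgroup of $L$ containing $X$ does not contain $N$. By Lemma~\ref{Max}, we have $N=T\times R$ with $R$ abelian of odd order, and
$$\Phi:=C_{\Aut(L)}(X)\ne1.$$
The subgroup $C_L(\Phi)$ is proper, $\Gamma$-invariant, and contains $X$. Therefore $X=C_L(\Phi)$.

Write $g=tr$ with $t\in T$ and $r\in R$. Then $X^g=X^r$ and $t\in X\cap X^r$. So we may assume that $g\in R$. The group $\Phi$ centralizes $T$, so it normalizes $N$ and $R=O(N)$. Thus
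$$B:=\langle[\psi,g]\mid\psi\in\Phi\rangle\le R.$$
Since $\psi^g=\psi[\psi,g]$, we have $\langle\Phi,\Phi^g\rangle=\langle\Phi,B\rangle$. The element $g$ normalizes this subgroup, because it centralizes $B$ and conjugates $\Phi$ to $\Phi^g$. Hence $g$ normalizes
$$C_L(\langle\Phi,\Phi^g\rangle)=X\cap X^g.\qedhere$$
\end{proof}

\begin{prop}\label{Key} Let $G=HA$, where $A$ is a nonabelian minimal normal subgroup and $|G:H|$ is odd. If $H$ is pronormal in every proper subgroup of $G$ containing $H$, then $H$ is pronormal in $G$.
\end{prop}

\begin{proof} Suppose that $H$ is not pronormal in $G$. Write $A=L_1\times\dots\times L_k$, where the $L_i$ are simple. They are permuted transitively by $H$. The group $H\cap A$ contains a Sylow $2$-subgroup $T=T_1\times\dots\times T_k$ of $A$.

Put $D=O^{2'}(H\cap A)$. Then $D\unlhd H$ and $1<D<A$, so $N_G(D)<G$ and $H$ is pronormal in $N_G(D)$. By Lemma~\ref{Core}, $D$ is not pronormal in $G$. By Lemma~\ref{Basic}(3), it is not pronormal in $A$. Lemmas~\ref{Prod} and~\ref{Three} now show that the $L_i$ are in family $(a)$, $(b)$ or $(c)$.

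Choose $g$ such that $H^g$ is not conjugate to $H$ in $K=\langle H,H^g\rangle$. As $G=HA$, we may take $g\in A$. Then $T$ and $T^g$ are Sylow subgroups of $K\cap A$, so $T^{gx}=T$ for some $x\in K\cap A$. The subgroup $H^{gx}$ lies in $K$ and is not conjugate to $H$ there. Replacing $g$ by $gx$, and $K$ accordingly, we may assume that
$$g=g_1\cdots g_k,\qquad g_i\in N_{L_i}(T_i).$$
The hypothesis gives $\langle H,g\rangle=G$, while $K<G$ because $g\notin K$.

Let $M$ be a maximal subgroup of $G$ containing $K$. Then $A\not\le M$. Let $M_i$ be the projection of $M\cap A$ to $L_i$. The subgroup $M\cap L_i$ is normal in $M_i$ and contains $T_i$. If $M_i=L_i$, then $L_i\le M$, and transitivity gives $A\le M$. So $M_i<L_i$ for all $i$.

Let $X$ be any $N_M(L_i)$-invariant subgroup with $M_i\le X<L_i$. Each $L_j$ contains exactly one $M$-conjugate of $X$. The product $\hat X$ of these conjugates is normalized by $M$, and $M\cap A\le\hat X<A$. Hence $M\hat X\cap A=\hat X\ne A$, and the maximality of $M$ gives $\hat X=M\cap A$. In particular, $X=M_i$. It follows that
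$$M\cap A=M_1\times\dots\times M_k$$
and that each $M_i$ is closed in $L_i$.

Now consider
$$E=M\cap M^g\cap A=\prod_{i=1}^k\left(M_i\cap M_i^{g_i}\right).$$
This subgroup is normalized by $H^g$, since $H^g\le M\cap M^g$. It is normalized by $g$, by Proposition~\ref{Closed}. Therefore $E$ is normal in $\langle H^g,g\rangle=G$. But $1<T\le E<A$, which contradicts the minimality of $A$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

\begin{prop}\label{Series} Let $H\le G$. Suppose that there are normal subgroups $1=G_0\le G_1\le\dots\le G_l=G$ of $G$ such that, for each $i$, either $G_i/G_{i-1}$ is abelian or $|G_i:(H\cap G_i)G_{i-1}|$ is odd. If $H$ has the Frattini property in $G$, then $H$ is pronormal in $G$.
\end{prop}

\begin{proof} Take a counterexample with $|G|$ minimal. We may assume that $G_1\ne1$. Let $A\le G_1$ be a minimal normal subgroup of $G$.

If $H\le Y<G$, then the hypotheses hold for $H$ in $Y$, with the series $Y\cap G_i$. Indeed, $(Y\cap G_i)/(Y\cap G_{i-1})$ embeds in $G_i/G_{i-1}$, and its image contains the image of $H\cap G_i$. So $H$ is pronormal in $Y$.

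The hypotheses also hold for $HA/A$ in $G/A$, with the series $G_iA/A$. Here the Frattini property is inherited because $N_Y(H)\le N_Y(HA)$ for every subgroup $Y$. So $HA/A$ is pronormal in $G/A$.

By Lemma~\ref{Basic}(2), $H$ is not pronormal in $N_G(HA)$. Therefore $HA\unlhd G$, and the Frattini property gives $G=N_G(H)HA$. By Lemma~\ref{Basic}(3), $H$ is not pronormal in $HA$. Hence $G=HA$.

If $A$ is abelian, then $H$ is maximal in $G$ or equal to $G$, and so is pronormal. Thus $A$ and $G_1$ are nonabelian, and $|G_1:H\cap G_1|$ is odd. Then $|G:H|=|A:H\cap A|$ is odd, and Proposition~\ref{Key} gives a contradiction.
\end{proof}

We now prove the theorem. The implication $(1)\Rightarrow(4)$ is clear, and $(3)\Rightarrow(1)$ is Proposition~\ref{Series} with $l=1$.

$(4)\Rightarrow(3)$. Let $H\le X\unlhd Y\le G$. Then $Y=N_Y(S)X$, and $N_Y(S)$ is generated by $S$ and by elements $g$ of odd prime power order. For such $g$, all the $H^{g^i}$ lie in $X$, so $H^g=H^x$ for some $x\in X$. Hence $g$ lies in the subgroup $N_Y(H)X$, and this subgroup is $Y$.

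$(3)\Rightarrow(2)$. Let $U$ be $H$-invariant. Then $H[H,U]\unlhd HU$, so $HU=N_{HU}(H)[H,U]$. Since $[H,U]\le U$, we get $U=N_U(H)[H,U]$.

$(2)\Rightarrow(3)$. If $H\le X\unlhd Y$, take $U=Y$ and note that $[H,Y]\le X$. \qed

\begin{proof}[Proof of Corollary~\ref{C1}] A subgroup is abnormal exactly when it is pronormal and self-normalizing, and overgroups of abnormal subgroups are abnormal. Conversely, if all the overgroups of $H$ are self-normalizing, then $H\le X\unlhd Y$ forces $X=Y$. So $H$ has the Frattini property, and Theorem~\ref{T1} applies.
\end{proof}

\section{Proof of Theorem~\ref{T2}}

Let $S=S_1\times\dots\times S_k\le H$ be a Sylow $2$-subgroup of $G$. Put $D_i=O^{2'}(H_i)$ and $D=O^{2'}(H)=\prod_iD_i$. Let $I$ be the set of indices $i$ for which $G_i$ is $J_1$ or ${}^2G_2(q)$, $q>3$.

Condition (1) is necessary by Lemma~\ref{Basic}(2), so we assume it from now on. Each $D_i$ is then pronormal in $G_i$: for $i\notin I$ by Lemmas~\ref{AbNorm} and~\ref{Kond}, and for $i\in I$ by Lemma~\ref{Three}. So $D$ is pronormal in $G$. By Lemmas~\ref{Basic} and~\ref{Core}, $H$ is pronormal in $G$ if and only if $\overline H=H/D$ is pronormal in
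$$\overline N=N_G(D)/D=\overline N_1\times\dots\times\overline N_k,\qquad\text{where }\overline N_i=N_{G_i}(D_i)/D_i.$$

By the Frattini argument, $\overline N_i$ is a section of $N_{G_i}(S_i)/S_i$. So it is abelian or a Frobenius group of order $21$. Let $J\subseteq I$ be the set of indices of the second kind. The group $\overline N$ has a normal abelian Sylow $7$-subgroup $O$, and $\overline N/O$ is abelian. In particular, $\overline HO\unlhd\overline N$. Put $C=\overline H\cap O$.

We claim that $\overline H$ is pronormal in $\overline N$ if and only if $C\unlhd\overline N$. If $\overline H$ is pronormal, then $\overline N=N_{\overline N}(\overline H)O$, and both factors normalize $C$. Conversely, let $C\unlhd\overline N$. Then all the conjugates of $\overline H/C$ are Hall $7'$-subgroups of the solvable group $\overline HO/C$. By Hall's theorem, any two of them are conjugate in their join. This proves the claim.

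For $j\notin J$ we have $[C,\overline N_j]=1$. For $j\in J$, the group $[C,\overline N_j]$ equals the projection of $C$ to $\overline N_j$, which is the Sylow $7$-subgroup of $H_j/D_j$. Since $\overline H\cap\overline N_j=(H\cap G_j)/D_j$, we conclude that $C\unlhd\overline N$ if and only if $|H_j:H\cap G_j|$ is prime to $7$ for all $j\in J$.

Finally, suppose that $i\in I$ and $7$ divides $|H_i:H\cap G_i|$. Then $7$ divides $|H_i:D_i|$, so $D_i=S_i$ by Lemma~\ref{Ree}, and hence $i\in J$. Thus the condition just obtained is equivalent to (2). \qed

\begin{proof}[Proof of Corollary~\ref{C2}] The property passes to the quotients $G_i$ of $G$. Suppose that a pair $i\ne j$ as in the statement exists. Take $x_i\in N_{G_i}(S_i)$ and $x_j\in N_{G_j}(S_j)$ of order $7$. The subgroup $S\langle x_ix_j\rangle$ violates condition (2) of Theorem~\ref{T2}, so it is not pronormal.

Conversely, suppose that a subgroup $H$ of odd index violates condition (2) at the index $i$. By Goursat's lemma applied to $H/D$, the group $H_i/(H\cap G_i)$ is isomorphic to a section of $\prod_{j\ne i}H_j/D_j$. So $7$ divides $|N_{G_j}(S_j)|$ for some $j\ne i$.
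\end{proof}

There is a version of the corollary for arbitrary factors and any prime $p$. Let $\Y_p$ be the class of groups in which all the subgroups of index prime to $p$ are pronormal.

\begin{prop} Let $S$ be a Sylow $p$-subgroup of a group $G=G_1\times\dots\times G_k$. Then $G\in\Y_p$ if and only if every $G_i$ is in $\Y_p$ and every subgroup of $N_G(S)/S$ is pronormal.
\end{prop}

\begin{proof} Necessity follows from Lemma~\ref{Basic}. For sufficiency, let $S\le H\le G$. The subgroup $D=O^{p'}(H)$ is pronormal by Lemma~\ref{Prod}. The group $N_G(D)/D$ is a section of $N_G(S)/S$, so all its subgroups are pronormal. Now apply Lemma~\ref{Core}.
\end{proof}

\section{Proof of Theorem~\ref{T3}}

We use the notation of Lemma~\ref{Symp}. By that lemma, every $H$-submodule of $V$ is non-degenerate, and $V=U_1\perp\dots\perp U_r$, where the $U_j$ are all the irreducible $H$-submodules. The group $\prod_jSp(U_j)$ contains $H$ and $N_G(S)$, and $N_G(S)/S$ is abelian. By Lemmas~\ref{Syl} and~\ref{AbNorm}(2), $H$ is pronormal in $G$ if and only if each $H^{U_j}$ is pronormal in $Sp(U_j)$. So we may assume that $H$ is irreducible.

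Choose a decomposition $V=B_1\perp\dots\perp B_l$ whose summands are permuted by $H$, with $l\ge1$ as large as possible. The action of $H$ on the summands is transitive, and each $B_j$ is a sum of planes $W_i$. If $H\le F$, then $\dim B_j=2$. We distinguish three cases, and show that $H$ is pronormal in the first two.

\medskip

C~a~s~e~~1: $\dim B_j=2k>2$.

Let $Y_j$ be the group induced on $B_j$ by its stabilizer in $H$. It contains the Sylow $2$-subgroup $S_j=S\cap Sp(B_j)$ of $Sp(B_j)$. By the choice of $l$, it preserves no nontrivial orthogonal decomposition of $B_j$.

Apply Lemma~\ref{Mas} repeatedly, descending through subfield subgroups. Stabilizers of subspaces and of decompositions cannot occur, since extension of scalars would give a $Y_j$-invariant decomposition of $B_j$. So either $Y_j=Sp_{2k}(q_0)$, where $q$ is an odd power of $q_0$, or $k=2$ and $Y_j\le 2^{1+4}.A_5$. The proper subgroups of $2^{1+4}.A_5$ containing $S_j$ normalize $S_j$, so they permute two orthogonal planes by Lemma~\ref{Symp}(1). Hence in the second case $Y_j=2^{1+4}.A_5$.

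In both cases $Y_j=O^{2'}(Y_j)$, and $N_{Sp(B_j)}(S_j)\le Y_j$ by Lemma~\ref{Symp}(4). The subgroup $H\cap Sp(B_j)$ is normal in $Y_j$ and contains $S_j$, so it equals $Y_j$. The group $R$ fixes each $B_j$ and normalizes $S_j$. Therefore
$$R\le\prod_jN_{Sp(B_j)}(S_j)\le H.$$
Thus $N_G(S)\le H$, and $H$ is pronormal by Lemma~\ref{Syl}.

\medskip

C~a~s~e~~2: $\dim B_j=2$ and $H\not\le F$.

Here $H$ permutes the planes $W_i$ transitively, and hence also the subgroups $D_i=O^{2'}(H\cap Sp(W_i))$. Since $H$ does not normalize $Q$, we have $D_i>Q_i$ for all $i$.

Let $1\ne g=(g_1,\dots,g_n)\in R$ and $K=\langle H,H^g\rangle$. Choose $j$ with $g_j\ne1$, and put $E=K\cap Sp(W_j)$. Then $E$ contains $D_j$ and $D_j^{g_j}$.

Suppose that $N_E(Q_j)=Q_j$. By Dickson's list of subgroups of $PSL_2(q)$ \cite[II.8.27]{Hup}, the group $E/\{\pm1\}$ is dihedral. So $E=O(E)Q_j$, and $Q_j$ has a subgroup $Z$ of order $4$ such that $C_{Q_j}(C)=Z$ whenever $1\ne C\le O(E)$. Taking $C=O(D_j)$ and $C=O(D_j)^{g_j}$, we get $Z^{g_j}=Z$. This is impossible, because $\omega$ permutes the three subgroups of order $4$ of $Q_8$ cyclically.

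So the Sylow $2$-subgroups of $E$ are not self-normalizing. Each $K\cap Sp(W_i)$ is conjugate to $E$ and contains $Q_i$. Hence it contains $N_{Sp(W_i)}(Q_i)\cong SL_2(3)$. It follows that $g\in K$, and $H$ is pronormal by Lemma~\ref{Syl}.

\medskip

C~a~s~e~~3: $H\le F$.

We have $N_G(S)\le F$ and $Q\le H$. So $H$ is pronormal in $G$ if and only if $X=H/Q$ is pronormal in $F/Q=A\rtimes Sym_n$, where $A=\mathbb Z_3^n$. As in \cite{KMR2,MR}, this is a question about a permutation module. Let $A^0$ be the set of vectors in $A$ with zero sum of coordinates. We must show that $X$ is pronormal if and only if $N_A(X)\not\le A^0$.

If $X$ is pronormal, then $A=N_A(X)[X,A]$ by Lemma~\ref{Abel}. Since $[X,A]\le A^0$, this gives $N_A(X)\not\le A^0$.

Conversely, let $v\in N_A(X)\setminus A^0$. We may assume that $n>1$. The group $N_A(X)$ is $P$-invariant, and $|P|$ is prime to $3$. Replacing $v$ by $\sum_{\pi\in P}v^\pi$, we may assume that $v\in C_A(P)$.

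The image of $X$ in $Sym_n$ is transitive and contains $P$. Choose a system of $m\ge2$ blocks of size $b\ge1$ on which it acts primitively. Then $P$ is a Sylow $2$-subgroup of $Sym_b\wr Sym_m$. So the primitive group induced on the blocks contains a transposition, and it is $Sym_m$ by Jordan's theorem. Comparing the $2$-parts of $(bm)!$ and $(b!)^mm!$, we obtain
$$s(bm)=m(s(b)-1)+s(m).$$
As $s(bm)\le s(b)s(m)$ and $s(m)<m$, it follows that $b$ is a power of $2$. Therefore each block lies in one orbit of $P$.

Let $A_1$ consist of the vectors that are constant on every block. Then $C_A(P)\le A_1$. The normalizer of $P$ in $F/Q$ is $PC_A(P)$, so by Lemma~\ref{Syl} it suffices to prove that $X$ is pronormal in $XA_1$.

The group $X$ acts on $A_1$ as $Sym_m$ acts on its permutation module, with basis $e_1,\dots,e_m$ say. Since $3$ does not divide $b$, the subgroup $A_1^0=A_1\cap A^0$ is spanned by the differences $e_i-e_j$. If the coordinates $i$ and $j$ of $u\in A_1$ differ, then $u-u^{(i\,j)}=\pm(e_i-e_j)$. Hence, for an $X$-invariant subgroup $U\le A_1$, there are three possibilities:
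\begin{itemize}
\item $U$ consists of constant vectors, and $U=N_U(X)$;
\item $U=A_1^0$, and $U=[X,U]$;
\item $U=A_1$, and $U=\langle v\rangle+A_1^0=N_U(X)+[X,U]$.
\end{itemize}
By Lemma~\ref{Abel}, $X$ is pronormal in $XA_1$. The theorem is proved. \qed

\begin{proof}[Proof of Corollary~\ref{C3}] By Theorem~\ref{T2}, it suffices to test each projection of $H$. By Lemma~\ref{Three}, only factors with $q\equiv\pm3\pmod8$ need testing. By Lemma~\ref{Basic}(2), we may pass to the full preimage in $Sp_{2n}(q)$.

Split the generating matrices into $2\times2$ blocks. Join $i$ and $j$ if the $(i,j)$ block of some generator is nonzero. By Lemma~\ref{Symp}(2), the connected components of this graph correspond to the irreducible $H$-submodules $U$. Condition (1) of Theorem~\ref{T3} holds for $U$ exactly when the restrictions of all the generators are block-monomial with nonzero blocks in $SL_2(3)$.

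If it holds, regard the image $X$ of $H^U$ in $\mathbb Z_3\wr Sym_k$ as a permutation group of degree $3k$. The kernel $X_0=X\cap\mathbb Z_3^k$ of its action on the $k$ blocks is found in polynomial time by the Schreier--Sims method \cite{Ser}. A vector $v$ normalizes $X$ exactly when $v-v^x\in X_0$ for all generators $x$ of $X$. So condition (2) is decided by solving a system of linear equations over $\mathbb F_3$.
\end{proof}

\end{document}
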